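\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Rigid coisotropic submanifolds]
{Rigid coisotropic submanifolds\\ with unobstructed formal deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we compare the formal and the $C^\infty$ deformation problems of
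compact coisotropic submanifolds in (locally conformal) symplectic manifolds.
First, we construct closed coisotropic submanifolds whose obstruction space
$H^2(\FF)$ is zero and whose space $H^1(\FF)$ of infinitesimal deformations is
infinite dimensional, but which are rigid up to Hamiltonian isotopy. Every nonzero
class is then formally unobstructed and smoothly obstructed, which answers a
question of Oh--Park and L\^e--Oh in the negative. Second, we show that these
obstructions survive all bulk deformations of the ambient structure. Finally we
prove that the Zambon torus $T^2\times T^r$ has formally bulk obstructed
infinitesimal deformations for $r\ge3$ and has none for $r=2$, which corrects a
statement of L\^e and Oh.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The equation for Lagrangian submanifolds near a given one is linear, so that its
infinitesimal, formal and smooth solutions carry the same information. The equation
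for coisotropic submanifolds is nonlinear, and Zambon \cite{Z} found infinitesimal
solutions that do not extend to second order. Oh and Park \cite{OP} organized the
obstructions of all orders into an $L_\infty$-structure on the de Rham complex of the
null foliation $\FF$. L\^e and Oh \cite{LO} extended this theory to the following
class of manifolds.

\begin{defn}
A \emph{locally conformal symplectic} (l.c.s.) structure is a pair $(\omega,b)$ of a
nondegenerate two-form and a closed one-form such that $d^b\omega=0$, where
$d^b=d+b\wedge$. Symplectic structures are those with $b=0$.
\end{defn}

In these theories the infinitesimal deformations modulo Hamiltonian ones form the
leafwise cohomology group $H^1_b(\FF)$, and the obstructions lie in $H^2_b(\FF)$. If
$H^2_b(\FF)=0$, every infinitesimal deformation extends to a formal one
(\cite[Theorem 11.2]{OP}, \cite[Theorem 10.3]{LO}).

The question we study is whether the $L_\infty$-structure also governs actual
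deformations. Oh and Park asked whether the $C^\infty$ moduli problem is unobstructed
whenever the formal one is \cite[Question 11.2]{OP}. L\^e and Oh repeated the
question under the hypothesis $H^2_b(\FF)=0$ \cite[section 10]{LO}.

We show that the answer is no, already for closed submanifolds of symplectic
manifolds, and that the failure can be total. We construct a closed coisotropic
submanifold $Y$ with $H^2(\FF)=0$ and $\dim H^1(\FF)=\infty$ such that every
$C^\infty$-close coisotropic submanifold is Hamiltonian isotopic to $Y$
(Theorem \ref{thm:main}). Thus the formal moduli problem is unobstructed and infinite
dimensional, while the local $C^\infty$ moduli space is one point. No nonzero class
becomes integrable even if the ambient l.c.s.\ structure is allowed to move, that is,
under the bulk deformations of \cite{LO}.

We recall what was known. Sch\"atz and Zambon \cite{SZ}, and L\^e, Oh, Tortorella and
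Vitagliano \cite{LOTV} for Jacobi manifolds, showed under a fiberwise analyticity
assumption that the Maurer--Cartan series of a given small section converges and
detects whether its graph is coisotropic. This does not produce solutions from formal
ones. Ruan \cite{R} and Geudens \cite{Ge} proved smooth unobstructedness for
deformations that keep the null foliation fixed up to diffeomorphism. Kieserman
\cite{K} found obstructions caused by Liouville numbers; these are nonzero classes in
$H^2(\FF)$, and so are seen by the formal theory.

Our examples are suspensions of isometric actions of a finitely presented group
$\Pi$. We start from the double of an arithmetic group, for which we have Garland's
vanishing theorem \cite{Ga,BS,DJ} and the local rigidity theorem of Fisher and
Margulis \cite{FM}. (Dense Kazhdan subgroups of compact groups were used by Geudens
and Zeiser \cite{GZ} to obtain infinitesimally rigid foliations.) The action of the
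double can be deformed only by bending, a construction that goes back to Thurston and
Johnson--Millson \cite{JM}; see \cite{F} for deformations of isometric actions. Here
the bending parameter is a function of one variable. The new step is to add two
generators and two equations which can be solved to all orders in this function, but
which force it to vanish because of resonances on invariant tori. Resonances obstruct
here in the same way as in Poincar\'e's classical nonintegrability argument.

We also return to Zambon's example on $T^4$, which is stated in
\cite[Theorem 12.4]{LO} to be formally bulk obstructed. We find that, with the
definition given there, every infinitesimal deformation of this torus is smoothly
bulk unobstructed. Formal bulk obstructions do occur on the analogous tori of
dimension five and higher (Theorem \ref{thm:zambon}).

Our smallest rigid example has dimension $16$. We do not decide the Oh--Park question
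in low dimensions, or for null foliations with compact leaves.

\section{Deformations of locally conformal pre-symplectic manifolds}
\label{sec:setting}

In this section, we fix the terminology, following \cite{LO}, and state the main
theorem.

An \emph{l.c.p-s.\ structure} on a closed manifold $Y$ is a pair $(\omega,b)$ with
$db=0$ and $d^b\omega=0$, where $\omega$ has constant rank $2k$. It is
\emph{pre-symplectic} if $b=0$. The kernel $E$ of $\omega$ is tangent to the null
foliation $\FF$, and $d^b$ induces a differential $d^b_\FF$ on leafwise forms, with
cohomology $H^*_b(\FF)$. We omit $b$ when it is zero.

Choose a splitting $TY=G\oplus E$, and regard sections of $p:E^*\to Y$ as one-forms
vanishing on $G$. Let $\theta_G$ be the resulting tautological one-form on $E^*$. Then
$$
\omega_G=p^*\omega-d^{p^*b}\theta_G
$$
is l.c.s.\ on an open disc bundle $U\subset E^*$, called the \emph{thickening} of $Y$.
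It models a neighborhood of every coisotropic embedding of $Y$ (\cite{Go},
\cite[Theorem 4.2]{LO}). For a section $s$ of $U$ we have $s^*\omega_G=\omega-d^bs$,
and its graph is coisotropic exactly when $(\omega-d^bs)^{k+1}=0$
\cite[Theorem 6.2]{LO}.

\begin{defn}[cf.\ {\cite[Definition 12.1, Lemma 12.1]{LO}}]\label{def:bulk}
An \emph{infinitesimal deformation} is a section $\Gamma$ of $E^*$ with
$d^b_\FF\Gamma=0$. It is \emph{smoothly bulk unobstructed} if there are smooth
families of l.c.p-s.\ structures $(\bar\omega_t,b_t)$ and of sections
$s_t=t\Gamma+O(t^2)$, with $(\bar\omega_0,b_0)=(\omega,b)$, such that
\begin{equation}\label{eq:bulk}
\bar\omega_t^{\,k+1}=0,\qquad(\bar\omega_t-d^{b_t}s_t)^{k+1}=0 .
\end{equation}
It is \emph{smoothly unobstructed} if one can take $(\bar\omega_t,b_t)=(\omega,b)$
for all $t$. The corresponding \emph{formal} notions are defined by using formal power
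series in $t$.
\end{defn}

\begin{thm}\label{thm:main}
Let $r\ge6$, and let $k=5$ or $k\ge8$. There is a closed connected pre-symplectic
manifold $(Y,\omega)$ of rank $2k$ and dimension $2k+r$ with the following properties,
for any splitting $G$.
\begin{enumerate}
\item $H^2(\FF)=0$ and $H^1(\FF)$ is infinite dimensional.
\item Every coisotropic submanifold of $(U,\omega_G)$ that is sufficiently
$C^\infty$-close to $Y$ is the image of $Y$ under a compactly supported Hamiltonian
isotopy.
\item An infinitesimal deformation $\Gamma$ with $[\Gamma]\ne0$ in $H^1(\FF)$ is not
smoothly bulk unobstructed. In particular it is not smoothly unobstructed.
\end{enumerate}
\end{thm}

\begin{cor}
For this $Y$, every nonzero class in $H^1(\FF)$ is represented by the first term of a
formal coisotropic deformation $\sum_{j\ge1}t^j\Gamma_j$. No such series converges in
the $C^\infty$ topology at any $t\ne0$.
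\end{cor}

\begin{proof}
The series exists by (1) and \cite[Theorem 11.2]{OP}. If it converged at $t_0\ne0$,
its sum would be a smooth family of solutions of $(\omega-ds_t)^{k+1}=0$ for
$|t|<|t_0|$, contrary to (3).
\end{proof}

\section{Construction of the pre-symplectic manifold}
\label{sec:construction}

In this section, we construct $Y$ and prove Theorem \ref{thm:main} (1). Put
$$
M=\C P^5\times M',\qquad M'=\C P^{k-5},\qquad K=SU(6)\times SU(k-4).
$$
For $k=5$ the second factors are trivial. We give $M$ the product of the
Fubini--Study structures, with symplectic form $\sigma$, and we write
$V=C^\infty(M,\R)$.

\subsection{Arithmetic groups}

Let $\ell\equiv1\pmod4$ be a prime and let $\Delta_n$ be the group of matrices in
$SU(n)$ with entries in $\Z[i,1/\ell]$. We say that a group has \emph{property
$[T_q]$} if its cohomology in degrees $1,\dots,q$ vanishes with coefficients in every
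unitary representation. For countable groups $[T_1]$ is Kazhdan's property (T). We
use three known results.

\begin{enumerate}
\item[(A)] For $n\ge2$, the group $\Delta_n$ is dense in $SU(n)$ and is a cocompact
lattice in $SL_n(\Q_\ell)$. This is strong approximation and reduction theory
\cite[Chapters 5 and 7]{PR}. It therefore acts properly and cocompactly on a
Bruhat--Tits building and is of type $F_\infty$, i.e., it has a classifying space
with finite skeleta.
\item[(B)] For $n\ge3$ and $\ell$ sufficiently large, cocompact lattices in
$SL_n(\Q_\ell)$ have property $[T_{n-2}]$ (\cite{Ga,BS,DJ}; see also
\cite[section 1]{BaS}).
\item[(C)] Let a discrete group with property (T) act isometrically on a closed
Riemannian manifold. Every smooth action sufficiently $C^\infty$-close to this one is
conjugate to it by a $C^\infty$ diffeomorphism, which lies in any prescribed
neighborhood of the identity if the actions are close enough
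\cite[Theorem 1.1]{FM}.
\end{enumerate}

Fix $\ell$ so large that (B) holds for $3\le n\le k+1$, and put
$\Lambda=\Delta_6\times\Delta_{k-4}\subset K$. On $\C^6=\C^2\oplus\C^2\oplus\C^2$
consider
$$
R_*=Z\oplus Z\oplus Z,\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
Let $\C^3_\pm$ be the eigenspaces of $R_*$. For a Hermitian matrix $R$, define a
function on $M$ by $h_R([z],m')=\langle Rz,z\rangle/|z|^2$, and put $h=h_{R_*}$.

Let $\Sigma\subset\Lambda$ be the subgroup of elements whose first component preserves
or interchanges $\C^3_\pm$, with both $3\times3$ blocks of determinant in
$\{\pm1,\pm i\}$. It contains $\Delta_3\times\Delta_3\times\Delta_{k-4}$ as a normal
subgroup of finite index. It also contains $J\oplus J\oplus J$, which interchanges
$\C^3_\pm$.

\begin{lem}\label{lem:vanishing}
We have $H^1(\Lambda;V)=H^2(\Lambda;V)=H^1(\Sigma;V)=0$. Moreover $V^\Lambda=\R$,
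and $V^\Sigma$ is infinite dimensional.
\end{lem}

\begin{proof}
Property $[T_q]$ holds for finite groups, and passes to extensions by the
Hochschild--Serre spectral sequence. Hence $\Lambda$ has $[T_2]$ and $\Sigma$ has
$[T_1]$, so the three groups vanish with $L^2(M)$ in place of $V$.

Compute cohomology from a resolution by free modules of finite rank. Cochains are
then finite tuples of functions, and the differentials are $L^2$-bounded and commute
with the projections to the eigenspaces of the Laplacian of $M$. By the open mapping
theorem there is a constant $C_0$ such that each $L^2$-cocycle $z$ in the relevant
degree has a primitive of norm at most $C_0\|z\|$. If $z$ is smooth, apply this to
each eigencomponent of $z$ and project the primitive to the same eigenspace. The sum
of these primitives converges in every Sobolev norm, so it is a smooth primitive of
$z$.

Finally, $\Lambda$ is dense in $K$, and $V^\Sigma$ contains all even powers of $h$.
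\end{proof}

\subsection{The group $\Pi$}

Let $\Pi_0=\Lambda*_\Sigma\Lambda'$ be the double of $\Lambda$ along $\Sigma$, where
$\lambda\mapsto\lambda'$ identifies the two copies. Define a finite subgroup of
$\Delta_6$ and an element of $\Delta_6$ normalizing it by
$$
A=\{\diag(\zeta,\zeta,\zeta,\zeta,\eta,\eta^{-1})\mid\zeta^4=\eta^4=1\},
\qquad g=I_4\oplus J .
$$
Write $\ell=n_1^2+n_2^2$. The rotation of the plane with cosine $(n_1^2-n_2^2)/\ell$
and sine $2n_1n_2/\ell$ lies in $\Delta_2$, and it conjugates $Z$ to a real matrix
$$
Q=\begin{pmatrix}C&D\\D&-C\end{pmatrix},\qquad C^2+D^2=1,\quad D\ne0 .
$$
Consequently each of the six matrices
$$
R_*,\qquad T=I_2\oplus(-I_2)\oplus Z,\qquad
R_1^\pm=Q\oplus Z\oplus(\pm Z),\qquad R_2^\pm=Q\oplus Q\oplus(\pm Z)
$$
can be written as $R=\lambda_RR_*\lambda_R^{-1}$ with $\lambda_R\in\Delta_6$. We fix
such elements $\lambda_R$, and for two of these matrices we put
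$$
\langle R,\widetilde R\rangle
=\lambda_R\,(\lambda_R^{-1}\lambda_{\widetilde R})'\,\lambda_{\widetilde R}^{-1}\in\Pi_0 .
$$
This element commutes with $A$. Indeed, $\alpha\in A$ commutes with $R$, so
$\lambda_R^{-1}\alpha\lambda_R$ commutes with $R_*$. Its order divides $4$, so it lies
in $\Sigma$ and equals its primed copy. The same holds for $\widetilde R$, and hence
$$
\alpha\langle R,\widetilde R\rangle
=\lambda_R(\lambda_R^{-1}\alpha\lambda_{\widetilde R})'\lambda_{\widetilde R}^{-1}
=\langle R,\widetilde R\rangle\alpha .
$$
We define
$$
a=\langle R_*,T\rangle,\quad w=\langle R_1^+,T\rangle,\quad
\beta_1=\langle R_1^+,R_1^-\rangle,\quad
\beta_2=w^{-1}\langle R_2^+,R_2^-\rangle w .
$$

Let $\Pi_1=\Pi_0*_A(A\times F_2)$, where $F_2$ is free on $c_1,c_2$. With
$[x,y]=xyx^{-1}y^{-1}$, let $\Pi$ be the quotient of $\Pi_1$ by the relations
\begin{equation}\label{eq:relation}
c_j=\beta_j\,[a,[a^{-1},[c_j,g]]],\qquad j=1,2 .
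\end{equation}
The assignment $\lambda\mapsto\lambda$, $\lambda'\mapsto\lambda$, $c_j\mapsto1$ sends
$a,w,\beta_j$ to $1$, and so defines a surjection $\e:\Pi\to\Lambda$. We denote by
$\rho_0$ the resulting action of $\Pi$ on $(M,\sigma)$.

\begin{prop}\label{prop:complex}
We have $H^1(\Pi;V)\cong V^\Sigma/\R$ and $H^1(\Pi;\R)=0$. There is a finite connected
complex $X$ of dimension at most $3$ with $\pi_1X=\Pi$ and $H^2(X;V)=0$.
\end{prop}

\begin{proof}
The Mayer--Vietoris sequence and Lemma \ref{lem:vanishing} give
$H^1(\Pi_0;V)\cong V^\Sigma/\R$ and $H^2(\Pi_0;V)=0$. Property (T) gives
$H^1(\Pi_0;\R)=0$. Since $A$ is finite and $F_2$ acts trivially,
$H^q(A\times F_2;V)=H^q(F_2;V^A)$. This is zero for $q=2$, and for $q=1$ it is
$(V^A)^2$ by evaluation on the two free generators. A second Mayer--Vietoris sequence
gives $H^2(\Pi_1;V)=0$.

A one-cocycle $u:\Pi_1\to V$ amounts to a cocycle on $\Pi_0$ and two arbitrary values
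$u(c_j)\in V^A$. The relators
$\varrho_j=c_j^{-1}\beta_j[a,[a^{-1},[c_j,g]]]\in\Pi_1$ commute with $A$, because $g$
normalizes $A$. On the subgroup acting trivially on $V$, the cocycle $u$ is a
homomorphism. This subgroup contains $c_j$, $\beta_j$, $a$ and $[a^{-1},[c_j,g]]$, so
\begin{equation}\label{eq:linearized}
u(\varrho_j)=u(\beta_j)-u(c_j).
\end{equation}
Here $u(\beta_j)\in V^A$, since $\beta_j$ commutes with $A$. Thus each cocycle on
$\Pi_0$ extends to exactly one cocycle on $\Pi$. The same holds with coefficients in
$\R$, and the first assertion follows.

Map $A\times F_2$ to $\Pi_1$ by the inclusion on $A$ and by sending the free generators
to $\varrho_1,\varrho_2$. Map it also to $A$ by projection. Let $X'$ be the double
mapping cylinder of
$$
B\Pi_1\longleftarrow B(A\times F_2)\longrightarrow BA .
$$
The three groups are of type $F_\infty$, so we may take $X'$ with finite skeleta. By
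van Kampen's theorem $\pi_1X'=\Pi$. In the exact sequence
$$
H^1(\Pi_1;V)\to(V^A)^2\to H^2(X';V)\to H^2(\Pi_1;V)=0
$$
the first map is onto by \eqref{eq:linearized}. Hence $H^2(X';V)=0$, and we let $X$ be
the $3$-skeleton of $X'$.
\end{proof}

\subsection{The suspension and its leafwise cohomology}

Replace $X$ by a homotopy equivalent finite simplicial complex of dimension at most
$3$, and embed it in $\R^{r+1}$, which is possible since $r+1\ge7$. Let $L$ be the
boundary of a smooth regular neighborhood. Up to homotopy, the neighborhood is obtained
from $L$ by attaching cells of dimension at least $r-2\ge4$. Hence $L$ is a closed
connected $r$-manifold with $\pi_1L=\Pi$ and $H^2(L;V)=0$. We define
$$
Y=(\widetilde L\times M)/\Pi ,
$$
where $\Pi$ acts by deck transformations and by $\rho_0$. The form $\sigma$ descends to
a pre-symplectic form $\omega$ of rank $2k$. Its null foliation $\FF$ is the flat
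connection on $Y\to L$ with holonomy $\rho_0$. Since $M$ is simply connected,
\begin{equation}\label{eq:b1}
H^1(Y;\R)=H^1(\Pi;\R)=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Leafwise forms on $Y$ are forms on $L$ with values in the flat bundle with fiber $V$.
By the Poincar\'e lemma with parameters they give a fine resolution of the local system
$V$. Therefore $H^*(\FF)=H^*(L;V)$. In particular $H^2(\FF)=0$, and
$H^1(\FF)=H^1(\Pi;V)\cong V^\Sigma/\R$ is infinite dimensional.
\end{proof}

We record the isomorphism in degree one. The lift of a $d_\FF$-closed form $\Gamma$ is
the leafwise differential of a function $f$ on $\widetilde L\times M$, and $[\Gamma]$
corresponds to the cocycle $u_\Gamma(\gamma)=f-\gamma\cdot f$. For $\gamma\in\ker\e$, a
loop in $L$ representing $\gamma$ lifts to a leafwise loop $\gamma_m$ through each point
$m$ of the base fiber $M$, and
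\begin{equation}\label{eq:period}
u_\Gamma(\gamma)(m)=\int_{\gamma_m}\Gamma .
\end{equation}

\section{Rigidity of the holonomy}
\label{sec:rigidity}

In this section, we prove that the infinitesimal deformations just found do not come
from nearby actions. Actions are compared in the $C^\infty$ topology on a finite
generating set.

\begin{thm}\label{thm:action}
Let $\mathcal U$ be a neighborhood of the identity in $\Diff(M)$. If an action $\rho$
of $\Pi$ on $M$ preserves a smooth volume form and is sufficiently close to $\rho_0$,
then $\rho=\phi\rho_0\phi^{-1}$ for some $\phi\in\mathcal U$. In particular $\rho$ is
trivial on $\ker\e$.
\end{thm}

Apply (C) to both copies of $\Lambda$. After conjugating $\rho$ by a diffeomorphism
close to the identity, we may assume that
\begin{equation}\label{eq:bending}
\rho(\lambda)=\lambda,\qquad\rho(\lambda')=\tau\lambda\tau^{-1}
\qquad(\lambda\in\Lambda),
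\end{equation}
with $\tau$ close to the identity. We shall show that $\rho=\rho_0$.

\subsection{Description of the bending}

\begin{lem}\label{lem:twist}
There is an odd continuous function $\vartheta:[-1,1]\to\R$, smooth on $(-1,1)$, such
that
$$
\tau([z],m')=\big([\exp(i\vartheta(h)R_*)z],m'\big).
$$
\end{lem}

\begin{proof}
Let $\nu$ be a $\rho$-invariant volume form. By \eqref{eq:bending}, both $\nu$ and
$\tau^*\nu$ are invariant under $\Lambda$, hence under the transitive group $K$. They
have the same integral, so $\tau^*\nu=\nu$.

Since $\lambda'=\lambda$ on $\Sigma$, the map $\tau$ commutes with $\Sigma$, and by
density with $K_1=SU(3)\times SU(3)\times SU(k-4)$. The orbits of $K_1$ are the level
sets of $h:M\to[-1,1]$. So $\tau$ induces a homeomorphism of $[-1,1]$, which is
increasing because $\tau$ is close to the identity. It preserves the volumes of the
sublevel sets, whence $h\circ\tau=h$.

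Let $z=z_++z_-$ with $0\ne z_\pm\in\C^3_\pm$. The stabilizer of $([z],m')$ in $K_1$
contains the product of the stabilizers $SU(2)$ of the vectors $z_\pm$ and the
stabilizer of $m'$. The fixed set of this product is
$P(\C z_+\oplus\C z_-)\times\{m'\}$. Together with equivariance and $h\circ\tau=h$, this
gives
$$
\tau([z],m')=([\chi(h)z_++z_-],m')
$$
for a smooth function $\chi:(-1,1)\to S^1$. It extends continuously to $\pm1$, because
$\tau$ is differentiable at the points $[z_\pm]$ of this projective line. Commutation
with $J\oplus J\oplus J$ gives $\chi(t)\chi(-t)=1$. So $\chi(0)=\pm1$, and $\chi(0)=1$
since $\tau$ is close to the identity. Now write $\chi=e^{2i\vartheta}$ with
$\vartheta(0)=0$.
\end{proof}

For each of our six matrices $R$, put $\tau_R=\lambda_R\tau\lambda_R^{-1}$. Then
\begin{equation}\label{eq:twists}
\tau_R([z],m')=\big([\exp(i\vartheta(h_R)R)z],m'\big),\qquad
\rho(\langle R,\widetilde R\rangle)=\tau_R\tau_{\widetilde R}^{-1}.
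\end{equation}
In the rest of this section we write $a,w,\beta_j,c_j$ for their images under $\rho$.

\subsection{A difference equation}

Let $S=\{z_5=z_6=0\}=\C P^3\times M'$. It is the only component of largest dimension of
the fixed set of $A$. Its normal bundle is the sum of two copies of $\mathcal O(1)$,
corresponding to $z_5$ and $z_6$, on which $A$ acts by the characters $\eta/\zeta$ and
$\eta^{-1}/\zeta$. These characters are not real, and they are neither equal nor
conjugate.

Therefore a diffeomorphism $F$ commuting with $A$ preserves $S$, and its normal
derivative at $x\in S$ consists of two complex linear isomorphisms
$\mathcal O(1)_x\to\mathcal O(1)_{F(x)}$. Let $\mu_F(x)\in\C^*$ be the ratio of the
first to the second. The chain rule gives
\begin{equation}\label{eq:chain}
\mu_{FH}=(\mu_F\circ H)\,\mu_H,\qquad
\mu_{HFH^{-1}}=\mu_F\circ H^{-1}\quad\text{if }F|_S=\mathrm{id}.
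\end{equation}
The element $g$ fixes $S$ pointwise and interchanges the two summands, so
\begin{equation}\label{eq:swap}
gFg^{-1}|_S=F|_S,\qquad\mu_{gFg^{-1}}=1/\mu_F .
\end{equation}
Let $h_j$ be the common restriction of $h_{R_j^+}$ and $h_{R_j^-}$ to $S$, and put
$$
f_1=\vartheta(h_1),\qquad f_2=\vartheta(h_2\circ w).
$$

\begin{lem}\label{lem:difference}
There are smooth functions $u_1,u_2:S\to\R$ such that
\begin{equation}\label{eq:difference}
4f_j=2u_j\circ a+2u_j\circ a^{-1}-3u_j+\mathrm{const}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:twists}, the two maps $\tau_{R_j^\pm}$ commute with $A$, agree on $S$ and
preserve $h_j$. Their ratio functions $\mu$ are $\exp(\pm2i\vartheta(h_j))$. Hence
$\beta_j|_S=\mathrm{id}$ and $\mu_{\beta_j}=e^{4if_j}$ by \eqref{eq:chain}.

By \eqref{eq:swap}, $[c_j,g]$ is the identity on $S$. The relation \eqref{eq:relation}
then shows that $c_j|_S=\mathrm{id}$, and so $\mu_{[c_j,g]}=\mu_{c_j}^2$. Applying
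\eqref{eq:chain} to \eqref{eq:relation}, we obtain
$$
\mu_{c_j}=e^{4if_j}\,
\frac{\mu_{c_j}^4}{(\mu_{c_j}\circ a)^2\,(\mu_{c_j}\circ a^{-1})^2}.
$$
Since $S$ is simply connected, $\mu_{c_j}$ has a smooth argument $u_j$, and this
satisfies \eqref{eq:difference}.
\end{proof}

\subsection{Resonant tori}

Fix a point of $M'$ and represent points of $\C P^3$ by unit vectors. For positive
numbers $r_1,\dots,r_4$ with $\sum r_n^2=1$, consider the torus
$\T=\{|z_n|=r_n,\ 1\le n\le4\}\subset S$ with its Haar measure. On $\T$ we put
$$
x=r_1^2-r_2^2,\quad y=r_3^2-r_4^2,\quad
\varphi_1=\arg(z_1\bar z_2),\quad\varphi_2=\arg(z_3\bar z_4).
$$
The function $h$ has the constant value $t=x+y$ on $\T$, which we call the
\emph{level} of $\T$.

Both $\tau_T$ and $\tau_{R_*}$ act on $\T$ by translations. The first leaves
$\varphi_1,\varphi_2$ unchanged, and the second adds $2\vartheta(t)$ to each. The map
$\tau_{R_1^+}$ preserves the Hermitian form of $Q$ in $(z_1,z_2)$ and the moduli
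$|z_3|,|z_4|$, and it adds $2\vartheta(h_1)$ to $\varphi_2$. Hence on $\T$ we have
\begin{align}
h_1&=Cx+y+2Dr_1r_2\cos\varphi_1,\label{eq:h1}\\
h_2\circ w&=h_1+(C-1)y+2Dr_3r_4\cos\big(\varphi_2+2\vartheta(h_1)\big).\label{eq:h2}
\end{align}

For an integer $N\ge1$, call $t\in(-1,1)$ \emph{$N$-resonant} if
$\cos(2N\vartheta(t))=3/4$. An interval on which $\vartheta$ is not constant contains
$N$-resonant points for all large $N$.

The operator $u\mapsto2u\circ a+2u\circ a^{-1}-3u$ multiplies the Fourier coefficient of
$e^{i(m\varphi_1+n\varphi_2)}$ on $\T$ by $4\cos(2(m+n)\vartheta(t))-3$. So Lemma
\ref{lem:difference} implies, for $m+n\ge1$,
\begin{equation}\label{eq:resonance}
\int_\T f_j\,e^{-i(m\varphi_1+n\varphi_2)}=0
\qquad\text{if the level of $\T$ is $(m+n)$-resonant.}
\end{equation}
To use this, we vary the torus within its level. For $t\in(-1,1)$ put
$$
I_t=\{\,t-(1-C)x\ \mid\ |2x-t|<1\,\}.
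$$
This is an open subinterval of $(-1,1)$ containing $t$, and its endpoints depend
continuously on $t$.

\begin{lem}\label{lem:polynomial}
Let $\Phi:(-1,1)\to\C$ be smooth and let $m\ge1$. If
$\int_\T\Phi(h_1)e^{-im\varphi_1}=0$ for every torus $\T$ of level $t$, then $\Phi$ is a
polynomial on $I_t$.
\end{lem}

\begin{proof}
Fix $x$ with $|2x-t|<1$ and put $y=t-x$, so that $|x|+|y|<1$. For each
$q\in(|x|,1-|y|)$ there is a torus with these values of $x,y$ and with
$r_1^2+r_2^2=q$. By \eqref{eq:h1}, on this torus $h_1=s+B\cos\varphi_1$, where
$s=t-(1-C)x$ and $B=D\sqrt{q^2-x^2}$. Thus
$$
\int_0^{2\pi}\Phi(s+B\cos\varphi)\,e^{-im\varphi}\,d\varphi=0
$$
for all small $B$ of the same sign as $D$. The $m$-th derivative of the left side at
$B=0$ is $2^{1-m}\pi\,\Phi^{(m)}(s)$. Hence $\Phi^{(m)}=0$ on $I_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action}]
Suppose that $\vartheta\not\equiv0$. Since $\vartheta(0)=0$, there is an interval on
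which $\vartheta'\neq0$, and it contains a resonant point $t_0$.

We first show that $\vartheta$ is a polynomial. By \eqref{eq:resonance} with $j=1$ and
$n=0$, and by Lemma \ref{lem:polynomial}, $\vartheta$ is a polynomial on $I_t$ for every
resonant $t$. So it agrees near $t_0$ with a real polynomial $P$ of degree $d\ge1$. Let
$I\subset(-1,1)$ be the largest open interval around $t_0$ on which $\vartheta=P$. The
resonant points are dense in $I$. If $I$ had an endpoint in $(-1,1)$, then $I_t$ would
contain it for a resonant $t\in I$ close to it. We would get $\vartheta=P$ on
$I\cup I_t$, contradicting maximality. Hence $\vartheta=P$ on $[-1,1]$.

Now we use the second relation. The function $h_1$ does not depend on $\varphi_2$. By
\eqref{eq:h2}, $f_2=P(h_2\circ w)$ is therefore a trigonometric polynomial of degree $d$
in $\varphi_2$. The coefficient of $e^{id\varphi_2}$ is
$$
P_d\,(Dr_3r_4)^d\,e^{2idP(h_1)},
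$$
where $P_d$ is the leading coefficient of $P$. Choose an $N$-resonant point $t$ with
$N>d$. By \eqref{eq:resonance} with $j=2$, $m=N-d$ and $n=d$, Lemma
\ref{lem:polynomial} applies to $\Phi=e^{2idP}$. So $e^{2idP}$ is a polynomial on $I_t$.
But a polynomial of modulus one on an interval is constant, while $P$ is not constant.

This contradiction shows that $\vartheta\equiv0$, that is, $\tau=\mathrm{id}$. Then $a$
and $\beta_j$ act trivially by \eqref{eq:twists}, and so does $c_j$ by
\eqref{eq:relation}. Hence $\rho=\rho_0$.
\end{proof}

\section{The $C^\infty$ moduli problem}
\label{sec:moduli}

In this section, we deduce the remaining parts of Theorem \ref{thm:main} from Theorem
\ref{thm:action}.

Let $(\omega',b')$ be an l.c.p-s.\ structure of rank $2k$ on $Y$, with $\omega'$
sufficiently $C^\infty$-close to $\omega$. Then $\omega'$ is nondegenerate on the fibers
of $Y\to L$. So its null foliation is a flat connection, whose holonomy $\rho'$ is close
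to $\rho_0$. By \eqref{eq:b1} we have $b'=df$ for some function $f$, and $e^f\omega'$ is
closed. Thus $\rho'$ preserves a symplectic form on $M$, and Theorem \ref{thm:action}
applies to $\rho'$.

\subsection{Hamiltonian rigidity}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
A coisotropic submanifold close to $Y$ is the graph of a small section $s$, and
$\omega'=\omega-ds$ has rank $2k$. Its holonomy is $\phi\rho_0\phi^{-1}$ with $\phi$
close to the identity. For a path in $L$ starting at the base point, let $\mathcal P$
and $\mathcal P'$ be the parallel transports defined by $\omega$ and $\omega'$. The map
$\mathcal P'\phi\,\mathcal P^{-1}$ depends only on the endpoint. These maps form a
fiber-preserving diffeomorphism $\Phi$ of $Y$, close to the identity, which takes $\FF$
to the null foliation of $\omega'$.

The closed form $\Phi^*\omega'$ has kernel $T\FF$, so it is determined by its
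restriction to the base fiber $M$. This restriction is cohomologous to $\sigma$. It is
also $\Lambda$-invariant and hence $K$-invariant. The $K$-invariant two-forms on $M$ are
the linear combinations of the Fubini--Study forms of the factors, so the restriction
equals $\sigma$. Thus the embedding $s\circ\Phi:Y\to U$ pulls $\omega_G$ back to
$\omega$.

Extend $s\circ\Phi$ to a diffeomorphism $\Psi$ of $U$, close to the identity and
supported in a fixed compact neighborhood of $Y$. The homotopy formula gives
$\Psi^*\omega_G-\omega_G=d\alpha$ with $\alpha$ small and compactly supported. The
pull-back of $\alpha$ to $Y$ is closed, hence exact by \eqref{eq:b1}. After subtracting
the differential of a small compactly supported function, we may assume that this
pull-back is zero.

The forms $\Omega_t=\omega_G+t\,d\alpha$, $0\le t\le1$, are symplectic and restrict to
$\omega$ on $Y$, so $Y$ is coisotropic for each of them. Define $\xi_t$ by
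$\xi_t\rfloor\Omega_t=-\alpha$. Along $Y$ we have $\xi_t\in(TY)^{\Omega_t}\subset TY$.
Hence its flow $\psi_t$ preserves $Y$, and $\psi_1^*\Omega_1=\omega_G$ by Moser's
argument. So $\Psi\psi_1$ is a compactly supported symplectomorphism, $C^1$-close to the
identity, which maps $Y$ onto the graph of $s$. By the Weinstein chart at the identity,
it is the endpoint of a compactly supported symplectic isotopy. This isotopy is
Hamiltonian, since $H^1(U;\R)=0$.
\end{proof}

\subsection{Obstruction under bulk deformations}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let $\gamma\in\ker\e$. The loops $\gamma_m$ of \eqref{eq:period} form a map
$S^1\times M\to Y$, which pulls $\omega$ back to $\sigma$. Let $q$ be the coordinate on
$S^1$. For a form $\kappa$ on $Y$, let $\int_\gamma\kappa$ be the form on $M$ obtained
by pulling $\kappa$ back and integrating over $S^1$.

Consider a smooth family of l.c.p-s.\ structures of rank $2k$ with two-forms
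$\omega_t=\omega+t\kappa+O(t^2)$. The kernel of the pull-back of $\omega_t$ to
$S^1\times M$ is spanned by $\del_q+t\xi+O(t^2)$, where $\xi$ is tangent to $M$ and
$$
\xi\rfloor\sigma=-(\del_q\rfloor\kappa)|_{TM}.
$$
The derivative at $t=0$ of the holonomy along $\gamma$ is $\int_{S^1}\xi\,dq$. By Theorem
\ref{thm:action}, this holonomy is the identity for all small $t$. Therefore
$\int_\gamma\kappa=0$.

Now let $\Gamma$ be smoothly bulk unobstructed. By \eqref{eq:bulk}, the preceding
argument applies to both $\bar\omega_t$ and $\bar\omega_t-d^{b_t}s_t$. Their derivatives
at $t=0$ differ by $d\Gamma$, so $\int_\gamma d\Gamma=0$. By Stokes' theorem and
\eqref{eq:period}, the function $u_\Gamma(\gamma)=\int_\gamma\Gamma$ is constant on $M$
for every $\gamma\in\ker\e$.

Split $V=\R\oplus V_0$, where $V_0$ consists of the functions of mean zero. The
$\R$-component of $u_\Gamma$ vanishes, since $H^1(\Pi;\R)=0$. The $V_0$-component
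vanishes on $\ker\e$, so it descends to a cocycle on $\Lambda$. This is a coboundary by
Lemma \ref{lem:vanishing}. Hence $[\Gamma]=0$, which completes the proof of Theorem
\ref{thm:main}.
\end{proof}

\section{Bulk deformations of Zambon's tori}
\label{sec:zambon}

In this section, we consider $Y_r=T^2\times T^r=\R^{2+r}/\Z^{2+r}$ with coordinates
$(y^1,y^2,q^1,\dots,q^r)$, with $\omega=dy^1\wedge dy^2$, $b=0$ and $G=TT^2$. Zambon's
example is the infinitesimal deformation
$\sin(2\pi y^1)\,dq^1+\sin(2\pi y^2)\,dq^2$ of $Y_2$.

\begin{thm}\label{thm:zambon}
\begin{enumerate}
\item Every infinitesimal deformation of $Y_2$ is smoothly bulk unobstructed, with
$b_t=0$ and with $\bar\omega_t$ cohomologous to $\omega$.
\item Let $r\ge3$, and let $f=(f_1,f_2,f_3):T^2\to S^2\subset\R^3$ be a smooth map that
is an immersion at some point. Then $\Gamma=\sum_{i=1}^3f_i\,dq^i$ is formally bulk
obstructed on $Y_r$.
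\end{enumerate}
\end{thm}

\begin{proof}
(1) Averaging over the leaves, we can write $\Gamma=\Gamma^0+d_\FF v$ with
$\Gamma^0=f_1(y)\,dq^1+f_2(y)\,dq^2$. Put $\bar\omega_t=\omega+t\,df_1\wedge dq^1$. Then
$$
\bar\omega_t-d(t\Gamma^0)=\omega-t\,df_2\wedge dq^2 .
$$
Both forms are closed, and both have square zero because $\omega\wedge df_i=0$. So the
graph of $t\Gamma^0$ is coisotropic for $p^*\bar\omega_t-d\theta_G$. Apply to this graph
the time-$t$ Hamiltonian flow of $\pm p^*v$ with respect to the same form. For small $t$
and the appropriate sign, the image is the graph of a section $s_t=t\Gamma+O(t^2)$, and
\eqref{eq:bulk} holds.

(2) Consider any formal family $\omega_t=\omega+t\kappa+\cdots$, $b_t=t\dot b+\cdots$
with $db_t=0$, $d^{b_t}\omega_t=0$ and $\omega_t^2=0$. Write $\del_i=\del/\del q^i$, and
let $\mathrm{av}$ denote the average over the translations of $T^r$. We claim that the
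one-forms
$$
\alpha_i=(\del_i\rfloor\mathrm{av}\,\kappa)|_{T^2}
$$
are closed, and that $\alpha_i\wedge\alpha_j=k_{ij}\,\omega$ with constants $k_{ij}$.

Averaging $d\kappa+\dot b\wedge\omega=0$ and contracting with $\del_i$ gives
$d\alpha_i=(\mathrm{av}\,\dot b)(\del_i)\,\omega$. The coefficient is constant, since
$\mathrm{av}\,\dot b$ is closed and invariant. Integration over $T^2$ shows that it is
zero.

Next, there are unique formal vector fields $\Xi_i=\del_i+t\xi_i+t^2\eta_i+\cdots$, with
$\xi_i,\eta_i,\dots$ tangent to $T^2$, such that $\Xi_i\rfloor\omega_t$ vanishes on
$TT^2$. From $(\Xi_i\rfloor\omega_t)\wedge\omega_t=0$ we get $\Xi_i\rfloor\omega_t=0$.
Then $d^{b_t}\omega_t=0$ gives $[\Xi_i,\Xi_j]\rfloor\omega_t=0$. This bracket is tangent
to $T^2$, so it vanishes. In orders $t$ and $t^2$ this says
$$
\del_i\xi_j=\del_j\xi_i,\qquad\del_i\eta_j-\del_j\eta_i+[\xi_i,\xi_j]=0 .
$$
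By the first equation, $\xi_i=X_i+\del_iW$, where $X_i=\mathrm{av}\,\xi_i$ and $W$ is
tangent to $T^2$. The expression
$\mathrm{av}[\del_iW,\del_jW]=-\mathrm{av}[W,\del_i\del_jW]$ is both skew and symmetric
in $i,j$, so it is zero. Averaging the second equation thus gives $[X_i,X_j]=0$. Since
$X_i\rfloor\omega=-\alpha_i$ is closed, $\omega(X_i,X_j)$ is constant. This proves the
claim.

Suppose now that $\Gamma$ is formally bulk unobstructed. Apply the claim to
$\bar\omega_t$ and to $\bar\omega_t-d^{b_t}s_t$. For $i\le3$ we obtain closed forms
$\alpha_i$ and $\alpha_i'=\alpha_i+df_i$, with the same constants
$k_{ij}=\int_{T^2}\alpha_i\wedge\alpha_j$. In dimension two we have the identity
$k_{23}\alpha_1+k_{31}\alpha_2+k_{12}\alpha_3=0$, and likewise for the $\alpha'_i$. So
$k_{23}f_1+k_{31}f_2+k_{12}f_3$ is constant. The image of $f$ lies in no plane, and hence
$k_{12}=k_{23}=k_{31}=0$.

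Near a point where $f$ is an immersion, write $(\alpha_i)=du$ and $(\alpha'_i)=dv$, with
$\R^3$-valued maps satisfying $v-u=f$. Both $du$ and $dv$ have rank at most one, and
their difference has rank two. So they have rank one and distinct kernels, and there are
local coordinates in which $u=u(x_1)$ and $v=v(x_2)$ are regular curves. Differentiating
$|v-u|^2=1$ in both variables gives $u'(x_1)\cdot v'(x_2)=0$. The tangent vectors of the
two curves therefore span orthogonal subspaces of $\R^3$, one of which must be a line.
Then one of the curves is straight, and $S^2$ contains a segment. This contradiction
finishes the proof.
\end{proof}

\begin{rem}
Part (1) contradicts \cite[Theorem 12.4]{LO}. If $\bar\omega_t=\omega+t\kappa+\cdots$,
the coefficient of $t^2$ in $(\bar\omega_t-d^{b_t}s_t)^2$ contains the term
$-2\kappa\wedge d\Gamma$, which is missing from the last display of the proof given
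there. For $\Gamma=\Gamma^0$ and $\kappa=df_1\wedge dq^1$, this term cancels
$(d\Gamma)^2$. The argument of \cite{LO} remains valid if one requires $\kappa=0$.
Compare \cite{SZ}, where the first order variation of the ambient structure is part of
the given data.
\end{rem}

\end{document}
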